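\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheoremstyle{numfirst}{\medskipamount}{\medskipamount}{\itshape}{}%
{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}\thmnote{ \normalfont(#3)}}
\theoremstyle{numfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{thm}(\thethm)\enspace}

\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}

\title[Stable cohomology with symplectic coefficients]
{Stable cohomology of the mapping class group with symplectic
coefficients: a short proof of Looijenga's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

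\begin{abstract}
Looijenga expressed the stable cohomology of the mapping class group of a
closed surface, with values in an irreducible symplectic representation, as
the tensor product of the stable cohomology with constant coefficients and an
explicit graded module. We derive this from Harer's stability theorem by an
induction that adds one tensor factor at a time. Its step carries an explicit
basis through two Gysin sequences and one integration along the fibre. We
recover the original range of degrees and the compatibility with mixed Hodge
structures. The proof needs neither the cohomology of the fibre powers of the
universal curve nor a theorem of Madsen--Weiss type.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be a closed connected oriented surface of genus $g$. We write
$\G_{g,r}^n$ for its mapping class group relative to $n+r$ numbered distinct
points, the last $r$ of which carry a framing of the tangent plane. Indices
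$n$ or $r$ equal to zero are dropped.

Let $N(g)$ be the largest integer $N$ such that, for all $h\ge g$ and
$r,n\ge0$, forgetting a framed point, $\G^n_{h,r+1}\to\G^n_{h,r}$, and
attaching a handle at it, $\G^n_{h,r+1}\to\G^n_{h+1,r}$, are isomorphisms on
rational homology up to degree $N$. By Harer's theorem \cite{Harer}, $N(g)$
tends to infinity with $g$; see \cite{Wahl} for later bounds. The resulting
stable cohomology algebra is denoted $H^\bullet(\G_\infty;\Q)$. Our argument
takes place in a fixed genus and uses just one part of this definition:
\begin{equation}\label{eq:harer}
H^k(\G_g;\Q)\longrightarrow H^k(\G_{g,r};\Q)
\quad\text{is bijective for $k\le N(g)$ and all $r\ge 0$.}
\end{equation}

The group $\G_g$ acts on $V=V_g:=H^1(S_g;\Q)$ through the symplectic group
$\Sp(V)$. A numerical partition $\lambda$ with at most $g$ parts determines an
irreducible representation $S_{\la\lambda\ra}(V)$ of $\Sp(V)$. If $\lambda$
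has more parts, we let this symbol stand for zero. The purpose of this note is
to give a short proof of the following result.

\begin{thm}[Looijenga \cite{Loo}]\label{main}
Let $\lambda$ be a numerical partition of $s$. The graded
$\Q[c_1,\dots,c_s]$-module $B^\bullet_\lambda$ defined below, where
$\deg c_i=2i$, is finitely generated, and there is a natural homomorphism
\[
H^\bullet(\G_\infty;\Q)\otimes B^\bullet_\lambda\longrightarrow
H^\bullet(\G_g;S_{\la\lambda\ra}(V_g))
\]
that is bijective in degree $\le N(g)-s$. It is a morphism of mixed Hodge
structures when $B_\lambda^{2d-s}$ is given type $(d,d)$.
\end{thm}

Here is the module. With $P$ running over the partitions of the set
$\{1,\dots,s\}$ and each variable $u_I$ of degree $2$, put
\begin{equation}\label{eq:A}
A^\bullet_s:=\bigoplus_P\Big(\prod_{I\in P}u_I^{\max(2,|I|-1)}\Big)\,
\Q[u_I:I\in P].
\end{equation}
The symmetric group $\Sy_s$ permutes the monomials. We let
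$\Q[u_1,\dots,u_s]$ act so that on the summand of $P$, the variable $u_i$ is
multiplication by $u_I$, where $i\in I\in P$. Lower all degrees of
$A^\bullet_s$ by $s$, twist by the sign character, and call the result
$B^\bullet_s$. Then
\[
B^\bullet_\lambda:=\Hom_{\Sy_s}((\lambda),B^\bullet_s),
\]
where $(\lambda)$ is the irreducible representation of $\Sy_s$ labelled by
$\lambda$, and $c_i$ acts as the $i$th elementary symmetric function of
$u_1,\dots,u_s$. This agrees with formula (1) of \cite{Loo}: if $P$ has $l_i$
parts of size $i$, then the exponents in \eqref{eq:A} add up to
$(s-|P|)+2l_1+l_2$.

What we construct is a natural $H^\bullet(\G_g;\Q)$-linear map
\begin{equation}\label{eq:map}
H^\bullet(\G_g;\Q)\otimes B^\bullet_\lambda\longrightarrow
H^\bullet(\G_g;S_{\la\lambda\ra}(V_g)),
\end{equation}
defined in all degrees. The map of (\ref{main}) is obtained by precomposing
with the comparison map $H^\bullet(\G_\infty;\Q)\to H^\bullet(\G_g;\Q)$. As
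$B^\bullet_\lambda$ vanishes in negative degrees, the comparison map matters
only in degree $\le N(g)$, where it is the stability isomorphism. (In higher
degrees it can be fixed by sending each Miller--Morita--Mumford class to its
namesake \cite{MW}. This plays no part in the proof.) For $g\le1$ we have
$N(g)=0$ and the theorem is trivial, so we assume $g\ge2$.

\medskip
{\it Example.} The universal surface bundle $\pi$ carries an Euler class $e$
and a canonical class $\eps$ of degree one with values in $V$. For $s=1$ the
generator $u_1^a$, $a\ge2$, goes to
$\pi_!(e^a\eps)\in H^{2a-1}(\G_g;V)$. For $s=3$ the monomial
$u_{\{1,2,3\}}^2$ goes to the image of $\pi_!(\eps^3)$, which spans
$H^1(\G_g;S_{\la1^3\ra}(V))$ for large $g$.

\para
Three approaches to this cohomology are in the literature. Looijenga first
finds the stable cohomology of the moduli space of $s$-pointed curves. From
this he obtains the stable cohomology algebra of the $s$-fold fibre power of
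the universal curve, using the stratification by diagonals and an excess
intersection formula. He then extracts the twisted groups by means of
Deligne's degeneration theorem. Explicit projectors for this last step are
given in \cite{PTY}. Randal-Williams \cite[Appendix B]{RW1} starts instead
from the Cohen--Madsen extension \cite{CM} of the Madsen--Weiss theorem; that
method is developed in \cite{KRW} and \cite{RW2}.

The closest earlier work is Kawazumi's \cite{Kaw2}. He treats surfaces with
nonempty boundary, over the integers, by an inductive method. His coefficients
are the tensor powers of the first cohomology of the bordered surface. These
change with the surface, and he proves a stability theorem for them as well as
a basis theorem. See also Souli\'e \cite{Sou} for a recursion in homology.

The saving in the present proof comes from the choice of the inductive
statement, Theorem (\ref{basis}). It keeps the coefficients $V$ of the
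\emph{closed} surface and gives a basis for all the groups $\G_{g,r}$ at once,
$r=0$ included. The initial case is then exactly \eqref{eq:harer}. Moreover,
the basis for $r+1$ visibly extends over the universal surface for $r$. Hence
no connecting homomorphism, no relation between classes and no extension of
coefficient modules has to be computed.

\medskip
{\it Sources.} The twisted Miller--Morita--Mumford classes, the bases indexed
by weighted partitions and the idea of an induction on the number of tensor
factors are due to Kawazumi \cite{Kaw1}, \cite{Kaw2}. The class $\eps$, the
form of the twisted classes used here for closed surfaces, and the splitting
in (\ref{fibre}) go back to Morita and Kawazumi--Morita; see \cite{KM} and
\cite[\S2.2]{RW2}. Splitting a Gysin sequence by extending generators is a
device of \cite{Loo}, and so is the passage to Weyl's quotient in Section 3.
We prove all that we use of this. Apart from standard facts about fibre
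bundles, our inputs are \eqref{eq:harer}, Weyl's theorem (\ref{weyl}) and, for
the last assertion of (\ref{main}) only, the functoriality of Saito's mixed
Hodge structures.

\section{Stable cohomology with values in tensor powers}

\para\label{spaces}
Let $\pi:C_0\to M_0$ be the universal oriented bundle with fibre $S_g$. Let
$M_r$ be the space whose points are a fibre of $\pi$ together with nonzero
tangent vectors to that fibre at $r$ numbered distinct points. The components
of the diffeomorphism group of $S_g$ are contractible \cite{EE}. So $M_r$ is a
classifying space for $\G_{g,r}$, and $M_r\to M_0$ induces the forgetful
homomorphism.

The pulled back bundle $\pi:C_r\to M_r$ has $r$ disjoint sections
$\sigma_1,\dots,\sigma_r$. Let $U_r\subset C_r$ be their complement and let
$e\in H^2(C_r;\Q)$ be the Euler class of the tangent bundle along the fibres.
The proof follows the maps
\[
M_{r+1}\xrightarrow{\ p\ }U_r\subset C_r\xrightarrow{\ \pi\ }M_r,
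\]
where $p$ replaces the last tangent vector by its base point. Up to homotopy,
$p$ is a circle bundle with Euler class $e$.

We regard $V$ as a local system on all these spaces. We write $\pi_!$ for
integration along the fibre and $\sigma_{i!}$ for the Gysin map of a section.
They commute with base change, obey the projection formula, and satisfy
$\pi_!\sigma_{i!}=1$. Let $\omega=\sum_j\alpha_j\otimes\beta_j\in V\otimes V$
be the invariant antisymmetric tensor characterized by
$\sum_j(\int_{S_g}\alpha_j\cup v)\,\beta_j=v$ for all $v\in V$.

\begin{lem}\label{fibre}
There is a unique class $\eps\in H^1(C_0;V)$ that restricts on a fibre to
$\omega\in V\otimes V=H^1(S_g;V)$ and satisfies $\pi_!(e\eps)=0$. Denote its
pull-back to $C_r$ by the same letter. Then $\pi_!(\eps^2)=\pm\omega$, and for
every local system $W$ of $\Q$-vector spaces on $M_r$, the map
\[
\Phi:H^k(C_r;W)\longrightarrow H^{k-1}(M_r;V\otimes W),\qquad
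y\mapsto\pi_!(\eps y),
\]
is surjective with kernel $\pi^*H^k(M_r;W)+e\,\pi^*H^{k-2}(M_r;W)$.
\end{lem}

\begin{proof}
We have $\pi_!(e\,\pi^*z)=(2-2g)z$. Therefore $\pi^*$ is injective, $\pi_!$ is
surjective, and
\[
H^k(C_r;W)=K\oplus e\,\pi^*H^{k-2}(M_r;W),\qquad K:=\ker\pi_!.
\]
The Serre spectral sequence of $\pi$ has three rows, and $\pi^*$ and $\pi_!$
are its edge maps. So no nonzero differential enters the bottom row or leaves
the top row. There are no other differentials, and we get an exact sequence
\[
0\to H^k(M_r;W)\xrightarrow{\ \pi^*\ }K\xrightarrow{\ \rho\ }
H^{k-1}(M_r;V\otimes W)\to0 .
\]
Take first $r=0$, $k=1$ and $W=V$. Then $K=H^1(C_0;V)$ and $\rho$ is
restriction to a fibre. Thus $\omega$ has a lift, unique up to a term
$\pi^*z$. Exactly one choice of $z$ gives $\pi_!(e\eps)=0$.

Return to the general case. Since $\pi_!(\eps)=0$ for reasons of degree and
$\pi_!(e\eps)=0$, the map $\Phi$ kills the images of $\pi^*$ and $e\,\pi^*$.
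The spectral sequence is multiplicative, so for $y\in K$ the class $\Phi(y)$
is the product of $\omega\in E_2^{0,1}$ and $\rho(y)\in E_2^{k-1,1}$ in
$E_2^{k-1,2}$. By the defining property of $\omega$ this product is
$\pm\rho(y)$. The assertions about $\Phi$ follow, and $y=\eps$ gives
$\pi_!(\eps^2)=\pm\omega$.
\end{proof}

\para\label{monomials}
Signs are taken care of by placing $V$ in degree one. For a finite set $X$ and
any of our spaces $Y$, put
\[
H^\bullet_X(Y):=H^\bullet(Y;(V[-1])^{\otimes X}),
\]
the tensor product being formed with the Koszul sign rule. For
$X=\{1,\dots,s\}$ this means that $H^n_X(Y)$ is $H^{n-s}(Y;V^{\otimes s})$,
with the action of $\Sy_s$ twisted by the sign character. For this grading the
cup product $H^\bullet_X\otimes H^\bullet_{X'}\to H^\bullet_{X\sqcup X'}$ is
graded commutative.

For $x\in X$ let $\eps_x\in H^2_{\{x\}}(C_r)$ be a copy of $\eps$. For
$I\subset X$ and $a\ge0$ set
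\[
\eps_I:=\prod_{x\in I}\eps_x,\qquad
\kappa_{I,a}:=\pi_!(e^a\eps_I)\in H_I^{2(|I|+a-1)}(M_r).
\]
These classes have even degree, so they commute, and a permutation of $X$ acts
on their products simply by relabelling. A \emph{monomial of type $(X,r)$} is
an expression
\[
\sigma_1^*(\eps_{J_1})\cdots\sigma_r^*(\eps_{J_r})\prod_{I\in P}\kappa_{I,a_I}
\ \in H^\bullet_X(M_r).
\]
Here $J_1,\dots,J_r$ are disjoint, possibly empty, subsets of $X$, and $P$ is
a partition of the rest of $X$. The $a_I$ are nonnegative integers, and
\emph{we require $a_I\ge2$ if $|I|=1$}. We regard the monomials as a family
indexed by these data.

Every $H^\bullet_X(Y)$ is a graded module over $R:=H^\bullet(\G_g;\Q)$. Call a
family of homogeneous elements of such a module a \emph{stable basis} if the
map from the free graded $R$-module on that family is bijective in degree
$\le N(g)$.

\begin{thm}\label{basis}
For every finite set $X$ and every $r\ge0$, the monomials of type $(X,r)$ form
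a stable basis of $H^\bullet_X(M_r)$.
\end{thm}

\begin{proof}
For $X=\emptyset$ the only monomial is $1$, and the assertion is
\eqref{eq:harer}. We assume the theorem for $X$ and all $r$, and prove it for
$X':=X\sqcup\{x\}$.

\smallskip
{\it From $M_{r+1}$ to $U_r$.} Consider on $C_r$ the classes
\[
\eps_J\,\pi^*m,\qquad J\subset X,\quad m\text{ a monomial of type }(X-J,r).
\]
We have $p^*\eps_J=\sigma_{r+1}^*\eps_J$, because $p$ and $\sigma_{r+1}$
induce the same map $M_{r+1}\to C_0$. So the pull-backs of these classes along
$p$ are exactly the monomials of type $(X,r+1)$, which form a stable basis. In
particular $p^*$ is onto in degree $\le N(g)$, and the Gysin sequence of $p$
breaks up into exact sequences
\[
0\to H_X^{n-2}(U_r)\xrightarrow{\ e\ }H_X^n(U_r)\xrightarrow{\ p^*\ }
H_X^n(M_{r+1})\to0,\qquad n\le N(g).
\]
By induction on $n$, starting in negative degrees where everything vanishes,
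the classes $e^a\eps_J\,\pi^*m$ with $a\ge0$ restrict to a stable basis of
$H^\bullet_X(U_r)$.

\smallskip
{\it From $U_r$ to $C_r$.} This basis comes from $C_r$. So the Gysin sequence
of the $r$ sections also breaks up:
\[
0\to\bigoplus_{i=1}^rH_X^{n-2}(M_r)\xrightarrow{\ \sum\sigma_{i!}\ }
H_X^n(C_r)\longrightarrow H_X^n(U_r)\to0,\qquad n\le N(g).
\]
The induction hypothesis applies to the left-hand term. Hence
$H^\bullet_X(C_r)$ has the stable basis
\begin{equation}\label{eq:curve}
\begin{aligned}
&\sigma_{i!}(m)&&(1\le i\le r,\ m\text{ of type }(X,r)),\\
&e^a\eps_J\,\pi^*m&&(a\ge0,\ J\subset X,\ m\text{ of type }(X-J,r)).
\end{aligned}
\end{equation}

\smallskip
{\it From $C_r$ to $M_r$.} By (\ref{fibre}), $\Phi(y)=\pi_!(\eps_xy)$ is an
$R$-linear surjection $H^\bullet_X(C_r)\to H^\bullet_{X'}(M_r)$, of degree
zero for our grading. By the same lemma and the induction hypothesis, its
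kernel is generated in degree $\le N(g)$ by the classes $\pi^*m$ and
$e\,\pi^*m$ with $m$ of type $(X,r)$. These are the members of
\eqref{eq:curve} with $J=\emptyset$ and $a\le1$. The other members therefore
map to a stable basis of $H^\bullet_{X'}(M_r)$. The projection formula gives
their images:
\[
\Phi(\sigma_{i!}m)=\sigma_i^*(\eps_x)\,m,\qquad
\Phi(e^a\eps_J\,\pi^*m)=\kappa_{J\cup\{x\},a}\,m
\quad(a\ge2\text{ if }J=\emptyset).
\]
This lists every monomial of type $(X',r)$ exactly once, according to the
factor in which $x$ occurs.
\end{proof}

\section{The irreducible representations}

\para\label{weyl}
Let $X=\{1,\dots,s\}$. Inserting $\omega$ in a pair of slots $I\subset X$
gives a map $V^{\otimes(X-I)}\to V^{\otimes X}$. Define $V^{\la s\ra}$ by the
exact sequence
\begin{equation}\label{eq:weyl}
\bigoplus_{|I|=2}V^{\otimes(X-I)}\longrightarrow V^{\otimes X}\longrightarrow
V^{\la s\ra}\longrightarrow0 .
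\end{equation}
Weyl's theorem \cite[\S17.3]{FH} says that, as a representation of
$\Sp(V)\times\Sy_s$,
\[
V^{\la s\ra}\cong\bigoplus_{|\lambda|=s}S_{\la\lambda\ra}(V)\boxtimes(\lambda).
\]
(It is stated there for the subspace of traceless tensors, which maps
isomorphically onto this quotient.) Accordingly we identify
$S_{\la\lambda\ra}(V)$ with $\Hom_{\Sy_s}((\lambda),V^{\la s\ra})$.

\begin{cor}\label{traceless}
The monomials of type $(X,r)$ in which $|I|+a_I\ge3$ for all $I\in P$ map to a
stable basis of $H^{\bullet-s}(\G_{g,r};V^{\la s\ra})$.
\end{cor}

\begin{proof}
Representations of the algebraic group $\Sp(V)$ are completely reducible, so
\eqref{eq:weyl} remains exact after applying $H^\bullet(\G_{g,r};-)$. By
(\ref{fibre}), insertion of $\omega$ in the slots $I$ induces multiplication
by $\pm\kappa_{I,0}$. By (\ref{basis}) for $X-I$, its image in
$H^\bullet_X(M_r)$ is generated in degree $\le N(g)$ by the monomials having
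$\kappa_{I,0}$ as a factor. Passing to the cokernel thus deletes from the
stable basis (\ref{basis}) the monomials in which $a_I=0$ for some part $I$ of
size two. Those that remain are the ones stated.
\end{proof}

\begin{proof}[Proof of (\ref{main})]
Take $r=0$ and define a linear map
\[
A^\bullet_s\longrightarrow H^\bullet_X(M_0),\qquad
\prod_{I\in P}u_I^{d_I}\longmapsto\prod_{I\in P}\kappa_{I,\,d_I-|I|+1}.
\]
By (\ref{monomials}) it preserves degrees and is $\Sy_s$-equivariant. With
$a_I=d_I-|I|+1$, the condition $d_I\ge\max(2,|I|-1)$ of \eqref{eq:A} says that
$a_I\ge0$ and $|I|+a_I\ge3$. So the monomial basis of $A^\bullet_s$
corresponds bijectively to the family in (\ref{traceless}). Undoing the shift
by $s$ and the twist by the sign character, we obtain an $\Sy_s$-equivariant
map
\[
R\otimes B^\bullet_s\longrightarrow H^\bullet(\G_g;V^{\la s\ra})
\]
that is bijective in degree $\le N(g)-s$. The exact functor
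$\Hom_{\Sy_s}((\lambda),-)$ commutes with $H^\bullet(\G_g;-)$. Applying it
gives the map \eqref{eq:map}, bijective in the same range. This map is
natural, as it is built from characteristic classes of surface bundles without
any choices.

The module $B^\bullet_s$ has one generator over $\Q[u_1,\dots,u_s]$ for each
$P$, and that ring is finite over $\Q[c_1,\dots,c_s]$. So $B^\bullet_\lambda$,
a direct summand of $(\lambda)^*\otimes B^\bullet_s$, is finitely generated
over $\Q[c_1,\dots,c_s]$.

It remains to check the Hodge types. Replace $C_0\to M_0$ by the universal
curve $\mathcal C_g\to\mathcal M_g$, on which $V$ is a polarized variation of
Hodge structure of weight one. By Saito \cite{Saito}, the cohomology of a
smooth variety with values in a polarizable variation has a mixed Hodge
structure. Maps of variations, pull-backs and cup products are morphisms, and
$\pi_!$ is a morphism of type $(-1,-1)$. The same holds for our orbifolds, by
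taking invariants on a level cover.

Say that a rational class has type $(d,d)$ if it lies in $W_{2d}\cap F^d$. Both
$e$ and $\omega$ have type $(1,1)$. For a fibre $C$, the map
\[
H^1(\mathcal C_g;V)\longrightarrow H^1(C;V)\oplus H^1(\mathcal M_g;V),\qquad
y\mapsto(y|_C,\ \pi_!(ey)),
\]
is a morphism of mixed Hodge structures. It is injective by the uniqueness in
(\ref{fibre}), and it sends $\eps$ to $(\omega,0)$. Morphisms are strict for
both filtrations, so $\eps$ has type $(1,1)$. Consequently
$\kappa_{I,\,d_I-|I|+1}$ has type $(d_I,d_I)$, and the image of $A_s^{2d}$
consists of classes of type $(d,d)$. The maps in \eqref{eq:weyl} and the
action of $\Sy_s$ are maps of variations, so \eqref{eq:map} is a morphism of
mixed Hodge structures. So is the comparison map, since the mixed Hodge
structure on the stable cohomology is defined through it, and since the
Miller--Morita--Mumford class $\pi_!(e^{i+1})$ has type $(i,i)$ in every
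genus.
\end{proof}

\end{document}
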